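\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}_\Delta}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
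\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rem}{Rem}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\title{Bulk-edge correspondence in finite photonic structures\\ with optimal remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a quantitative bulk-edge correspondence for the operator $-\nabla\cdot A\nabla$ on a finite planar sample $\Omega$. The Hermitian elliptic coefficient $A$ is only bounded and measurable and need not be periodic, and $\Omega$ may be any bounded open set. For every interval $I$ inside a bulk gap with Chern number $\mathcal C$, the total angular momentum of the modes with eigenvalue in $I$ equals $\pi^{-1}\mathcal C|I||\Omega|$, up to an error of the order of the perimeter. This order is optimal for every medium with $\mathcal C\neq0$. For smooth periodic media the estimate is uniform on the whole closed gap. In a mobility gap it holds with a logarithmic loss, once the angular momenta of the localized bulk modes are subtracted. In particular, a theorem of Qiu and Zhang holds without its hypotheses on Green functions, and with rate $O(1/L)$. The main tool is a localized $f$-sum rule.
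\end{abstract}

\section{Introduction}
\subsection{Background}

A planar medium with nonzero Chern number carries waves along its boundary at all frequencies in a band gap. For an infinite edge, this bulk-edge correspondence is an equality between the Chern number and a quantized current; see \cite{EGS,CMT} and, for recent continuum and photonic results, \cite{Bal,FSB}. In a bounded sample the current runs in a loop, and the natural observable is its angular momentum \cite{Sil}.

Qiu and Zhang \cite{QZ} gave this idea a mathematical form. They consider $-\nabla\cdot A\nabla$, with periodic $A\in C^3$, on the dilates $\Omega_L=L\Omega$ of a smooth simply connected domain with Dirichlet conditions. Their edge index is the angular momentum of the in-gap modes, weighted by a fixed smooth function of the eigenvalue. They show that the edge index per unit area converges to the Chern number. The theorem is conditional on two unproved hypotheses about the singularities of Green functions, and it states no rate. They expect it to extend to piecewise constant coefficients, Neumann conditions and mobility gaps. Ammari and Qiu \cite{AQ} treated mobility gaps for ergodic lattice models, again as a limit with a fixed smooth weight.

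In this work we remove the hypotheses, prove these extensions, and find the finite-size error. The main difficulty is to replace the smooth weight by the indicator function of an arbitrary interval. A sample of size $L$ can have of the order of $L$ modes in the gap, each with an angular momentum of order $L$ and of either sign. The measure to be estimated is therefore signed, and the usual Tauberian argument by monotonicity is not available. We show that the error is nevertheless $O(L)$.

\subsection{Main results}

Let $A:\R^2\to\mathbf C^{2\times2}$ be measurable and Hermitian, with $K_0^{-1}\le A\le K_0$. Let $\cL=-\nabla\cdot A\nabla$ be the self-adjoint operator of the form $\fa(u,v)=\int A\nabla u\cdot\overline{\nabla v}$ on $H^1(\R^2)$. For a nonempty bounded open set $\Omega$ put
\[
d(x)=\dist(x,\partial\Omega),\qquad S_r=\{x\in\R^2:\ d(x)<r\}.
\]
The area $|S_1|$ plays the role of the perimeter.

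\begin{definition}[sample]\label{def:sample}
A sample consists of such a set $\Omega$ together with
\begin{itemize}
\item[(a)] a Hermitian coefficient $A_\Omega$ with $K_0^{-1}\le A_\Omega\le K_0$, equal to $A$ on $\Omega\setminus S_1$;
\item[(b)] a closed space $H^1_0(\Omega)\subset\cQ\subset H^1(\Omega)$, stable under multiplication by Lipschitz functions on $\R^2$, such that each $u\in\cQ$ has an extension to $H^1(\R^2)$ of norm at most $K_0\|u\|_{H^1(\Omega)}$.
\end{itemize}
We write $\cL_\Omega$ for the operator of the form $\fa_\Omega(u,v)=\int_\Omega A_\Omega\nabla u\cdot\overline{\nabla v}$ on $\cQ$.
\end{definition}

The Dirichlet condition satisfies (b) on every $\Omega$. The Neumann condition satisfies (b) on the dilates $\Omega_L$, $L\ge1$, of a Lipschitz domain, with $K_0$ independent of $L$, by scaling Stein's extension operator. By (b), $\cL_\Omega$ has an orthonormal eigenbasis $u_n$ with eigenvalues $\lambda_n\to\infty$.

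Fix $\Delta=(\lambda_-,\lambda_+)$ with $0\le\lambda_-<\lambda_+<\infty$. A \emph{switch function} is a $g\in C^2(\R)$ with $\supp g'\subset\Delta$, $g(\lambda_-)=1$ and $g(\lambda_+)=0$.

\begin{definition}[edge index]
The angular momentum of $u\in\cQ$ is $m(u)=2\im\fa_\Omega(x_1u,x_2u)$. For an interval $I$ and a switch function $g$, set
\[
M_\Omega(I)=\sum_{\lambda_n\in I}m(u_n),\qquad EI_\Omega(g)=\sum_n g'(\lambda_n)\,m(u_n).
\]
\end{definition}

Here $m$ is the quadratic form of $i(x_1[\cL,x_2]-x_2[\cL,x_1])=i(x_1\cL x_2-x_2\cL x_1)$. So these sums do not depend on the eigenbasis, and $EI_\Omega(g)$ is the edge index of \cite{QZ}. The bulk index is
\begin{equation}\label{eq:chern}
\cC=\Tr(P-UPU^*)^3,\qquad P=\one_{(-\infty,\lambda_-]}(\cL),\qquad U=\frac{x_1+ix_2}{|x|}.
\end{equation}
Under the assumptions below it is an integer (Section \ref{sec:bulk}). For a periodic medium with gap $\Delta$ it is the usual Chern number $\frac1{2\pi i}\int_{[-\pi,\pi]^2}\Tr\big(P(\kappa)[\partial_1P(\kappa),\partial_2P(\kappa)]\big)d\kappa$; see \cite{ASS1,BES}. We study the remainder
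\[
\Rem_\Omega(I)=M_\Omega(I)-\frac{\cC}{\pi}\,|I|\,|\Omega| .
\]

\begin{theorem}\label{thm:gap}
Suppose $\sigma(\cL)\cap\Delta=\emptyset$. There is a constant $K$, depending only on $K_0$ and $\lambda_\pm$, such that for every sample, every $\delta\in(0,\frac12]$ and every interval $I\subset[\lambda_-+\delta,\lambda_+-\delta]$,
\[
|\Rem_\Omega(I)|\le K\,|S_{K\log(1/\delta)}| .
\]
In particular $|\Rem_\Omega(I)|\le K_\delta|S_1|$.
\end{theorem}

For the media considered in \cite{QZ}, there is no loss at the band edges. When $A$ is $\Z^2$-periodic, let $\cL(\kappa)$ be the Floquet fibres of $\cL$. Let $Z$ be the set of $\kappa\in\R^2/2\pi\Z^2$ for which $\lambda_-$ or $\lambda_+$ is an eigenvalue of $\cL(\kappa)$.

\begin{theorem}\label{thm:per}
Suppose that $A$ is periodic, $\sigma(\cL)\cap\Delta=\emptyset$, and $Z$ is finite. The last condition is automatic if $A\in C^3$. Then there is a constant $K$ such that
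\[
|\Rem_\Omega(I)|\le K|S_1|\qquad\text{for every sample and every interval }I\subset[\lambda_-,\lambda_+].
\]
\end{theorem}

\begin{corollary}\label{cor:L}
Suppose $\sigma(\cL)\cap\Delta=\emptyset$. For every switch function $g$ and every sample,
\begin{equation}\label{eq:smooth}
\Big|EI_\Omega(g)+\frac{\cC}{\pi}|\Omega|\Big|\le K_g|S_1| .
\end{equation}
On the dilates of a bounded Lipschitz domain, with Dirichlet or Neumann conditions,
\begin{equation}\label{eq:rates}
\frac{EI_{\Omega_L}(g)}{|\Omega_L|}=-\frac{\cC}{\pi}+O\Big(\frac1L\Big),\qquad
\frac{M_{\Omega_L}(I)}{|I|\,|\Omega_L|}=\frac{\cC}{\pi}+O\Big(\frac1{L|I|}\Big).
\end{equation}
The second estimate is uniform for $I$ in a compact subinterval of $\Delta$, and for all $I\subset\overline\Delta$ in the setting of Theorem \ref{thm:per}.
\end{corollary}

The first formula in \eqref{eq:rates} is the main theorem of \cite{QZ}, now unconditional and with a rate. The limit is written there as the Chern number itself; with the integer normalization \eqref{eq:chern}, it carries the factor $-1/\pi$. The second formula shows that the Chern number can be read from any window much longer than $1/L$. If $\cC\ne0$, it also shows that every window of length $K/L$ in the stated range contains an eigenvalue. These estimates are optimal.

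\begin{proposition}\label{prop:sharp}
Suppose $\sigma(\cL)\cap\Delta=\emptyset$ and $\cC\neq0$. Let $J=[\mu,\mu']\subset\Delta$, with $\mu<\mu'$.
\begin{itemize}
\item[(i)] There is $c>0$ such that $\sup_{I\subset J}|\Rem_\Omega(I)|\ge c|\Omega|/|S_1|$ for every sample. On the dilates in Corollary \ref{cor:L}, the supremum is therefore of exact order $L$.
\item[(ii)] On these dilates, $\limsup_{L\to\infty}L^{-1}|\Rem_{\Omega_L}((\mu,t])|>0$ for almost every $t\in J$.
\item[(iii)] For each fixed $g$, the right side of \eqref{eq:smooth} cannot be replaced by $o(|S_1|)$.
\end{itemize}
\end{proposition}

Finally, we allow bulk spectrum in $\Delta$, provided it is localized. Let $\chi_a$, $a\in\Z^2$, be the indicator function of the cell $Y_a=a+[-\frac12,\frac12)^2$.

\begin{hypothesis}[mobility gap]\label{hyp}
The range of $\one_\Delta(\cL)$ has an orthonormal basis $\phi_j$ with $\cL\phi_j=E_j\phi_j$. There are points $y_j\in\R^2$ and constants $K_1>0$, $\nu\ge1$, $\zeta\in(0,1)$ such that
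\[
\|\chi_a\phi_j\|\le K_1\exp\big(\log^\nu(3+|y_j|)-|a-y_j|^\zeta\big)\qquad\text{for all }a,j.
\]
\end{hypothesis}

This is a form of semi-uniform localization \cite{DJLS}, of the kind that multiscale analysis yields for random wave operators \cite{Kle}. It is a deterministic assumption, and no ergodicity is needed. We define $m(\phi_j)$ with the bulk form $\fa$.

\begin{theorem}\label{thm:mob}
Assume Hypothesis \ref{hyp}, and let $J\subset\Delta$ be compact. There is a constant $K$ with the following property. Take any $R\ge3$ and any sample with $\Omega\subset\{|x|<R\}$. If the endpoints of an interval $I\subset J$ are at distance at least $R^{-10}$ from $\{E_j:y_j\in\Omega\}$, then
\begin{equation}\label{eq:mob}
\Big|\Rem_\Omega(I)-\sum_{y_j\in\Omega,\ E_j\in I}m(\phi_j)\Big|\le K(\log R)^K|S_1| .
\end{equation}
The excluded endpoints form a set of measure at most $KR^{-7}$. For every switch function $g$, with no exclusion,
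\begin{equation}\label{eq:mobsmooth}
\Big|EI_\Omega(g)-\sum_{y_j\in\Omega}g'(E_j)m(\phi_j)+\frac{\cC}{\pi}|\Omega|\Big|\le K_g(\log R)^{K_g}|S_1| .
\end{equation}
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{thm:gap}}

Fix a smooth function $f$, with $0\le f\le1$, that equals $1$ to the left and $0$ to the right of the closed middle third $J_0$ of $\Delta$. For a self-adjoint finite-rank operator $F$ on $L^2(\Omega)$, put
\[
\cT(F)=i\Tr\big(F\,[[x_1,F],[x_2,F]]\big).
\]
Let $N_\Omega(J)$ be the number of eigenvalues of $\cL_\Omega$ in $J$. The proof compares both indices with $\cT(F)$ for $F=f(\cL_\Omega)$:
\[
\cT(F)=\frac{\cC}{2\pi}|\Omega|+O(|S_1|),\qquad
M_\Omega(I)=2|I|\,\cT(F)+O(N_\Omega(J))\quad\text{for }I\cup J_0\subset J.
\]
The first estimate comes from a winding number formula (Section \ref{sec:bulk}). The second is the key step (Section \ref{sec:edge}). We expand $M_\Omega(I)$ in matrix elements of the position operators. The coefficient of each term turns out to be the error of the trapezoid rule for $\one_I$. The singular part of this error is dominated by a sum of positive terms, which the $f$-sum rule bounds by the number of in-gap modes. These modes are counted in Section \ref{sec:est}. No pointwise estimate of a Green function is used.

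\subsection{Relation to previous works and perspectives}

The closest results are \cite{QZ} and \cite{AQ}. The index in \cite{AQ} contains two correction terms. The authors argue formally that the first is the angular momentum of the localized modes and that the second vanishes in the limit. Theorem \ref{thm:mob} is a continuum statement of the form they anticipate. Corrections due to localized bulk states go back to \cite{EGS}.

The relation between orbital magnetization and the Chern number is well known \cite{CTVR,BR}. It has been proved for infinite systems in \cite{SBT,CMT}. The expansion in position matrix elements is taken from this theory; see in particular \cite{SV}. Bounds on the magnetization by the $f$-sum rule appear in \cite{SN,PS}, and for a sample they give errors of the order of the area. What is new here is the localization of the sum rule to the in-gap modes, which replaces the area by the perimeter. Bloch's theorem on persistent currents \cite{Boh} suggests this order, although we do not use it. Section \ref{sec:bulk} adapts the three-point formulas of \cite{ASS1,Kit}, and Lemma \ref{lem:kernel} uses the wave equation method of \cite{CGT}.

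We do not know whether the logarithm in Theorem \ref{thm:gap} is needed for general media, or whether the one in Theorem \ref{thm:mob} can be removed on average over the disorder. We also do not verify Hypothesis \ref{hyp} for a specific random medium.

\section{Preliminary}
\subsection{Notations and conventions}

The letter $K$ denotes constants that may change from line to line, and $X\lesssim Y$ means $X\le KY$. Constants depend on $K_0$, $\lambda_\pm$ and fixed auxiliary functions. In the proofs of Theorems \ref{thm:per} and \ref{thm:mob} they may also depend on the bulk medium. They do not depend on the sample or on $I$, unless we say so.

We put $\Lambda=\lambda_++1$, $\la x\ra=1+|x|$, $\|u\|_\cQ=\|u\|_{H^1(\Omega)}$ and $H^{-1}=H^{-1}(\R^2)$. Inner products are linear in the first argument. Functions in $L^2(\Omega)$ and operators on it are extended by zero. The Schatten norms are $\|\cdot\|_p$, and for an operator $T$ we write
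\[
T_{ab}=\|\chi_aT\chi_b\|_2,\qquad a,b\in\Z^2 .
\]
We fix the Lipschitz cutoffs $\eta=\min(1,(d-1)_+)$ and $\chi=\one_\Omega\eta$. Note that $A_\Omega=A$ on $\supp\chi$.

\subsection{Elementary identities and inequalities}

Taking a maximal $2r$-separated subset of $\partial\Omega$ shows that $|S_{tr}|\lesssim t^2|S_r|$ for $t\ge1$. Also $|S_1|\ge\pi$. By dyadic summation,
\begin{equation}\label{eq:collar}
\int_{\R^2}\la d(x)\ra^{-3}dx+\sum_{a\in\Z^2}\la d(a)\ra^{-3}\lesssim|S_1| .
\end{equation}
For a real bounded Lipschitz function $w$, the product rule gives
\begin{align}
\fa(wu,v)-\fa(u,wv)&=\int\big(u\,A\nabla w\cdot\overline{\nabla v}-\bar v\,A\nabla u\cdot\nabla w\big),\label{eq:comm}\\
\fa(wu,wu)-\re\fa(u,w^2u)&=\int(A\nabla w\cdot\nabla w)|u|^2 .\label{eq:ims}
\end{align}
The same identities hold for $\fa_\Omega$ on $\cQ$.

Subdivide each cell into squares of side $s$, where $1/s\in\mathbf N$. Let $G$ be the orthogonal projection in $L^2(\R^2)$ that averages over these squares. The Poincar\'e inequality gives $\|(1-G)\varphi\|\le s\|\nabla\varphi\|$. By duality and by Definition \ref{def:sample}(b),
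\begin{equation}\label{eq:dual}
\|v\|_{H^{-1}}\le s\|v\|+\|Gv\|,\qquad |(v,u)|\le K_0\|v\|_{H^{-1}}\|u\|_\cQ\qquad(v\in L^2(\Omega),\ u\in\cQ).
\end{equation}

\section{Estimate of spectral kernels and in-gap eigenvalues}\label{sec:est}
\subsection{Locality of the functional calculus}

The following lemma needs no spectral assumption.

\begin{lemma}\label{lem:kernel}
For $H=\cL$ and $H=\cL_\Omega$ we have $\Tr(\chi_a\one_{[0,\Lambda]}(H)\chi_a)\lesssim1$. If $\theta\in C^\infty(\R)$ vanishes on $[\Lambda,\infty)$, then
\[
\theta(H)_{ab}\lesssim\la a-b\ra^{-20},\qquad
\big(\theta(\cL_\Omega)-\theta(\cL)\big)_{ab}\lesssim\la d(a)\ra^{-20}\quad\text{for }a\in\Omega .
\]
\end{lemma}

\begin{proof}
\step1 Let $w=e^{-|x-a|}$ and $\lambda_n\le\Lambda+1$. By \eqref{eq:ims}, the function $v=wu_n$ satisfies $\|v\|_\cQ\lesssim\|v\|$. Then \eqref{eq:dual} with $u=v$ gives $\|v\|\lesssim s\|v\|+\|Gv\|$. For a small fixed $s$ we obtain
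\[
\sum_{\lambda_n\le\Lambda+1}\|\chi_au_n\|^2\lesssim\sum_n\|Gwu_n\|^2\le\|Gw\|_2^2\lesssim1 .
\]

\step2 Let $u(t)=\cos(t\sqrt H)u_0$ with $u_0$ in the form domain, and let $\varphi$ be bounded and Lipschitz. Put $E(t)=\int e^\varphi(|\partial_tu|^2+A\nabla u\cdot\overline{\nabla u})$, with $A_\Omega$ in place of $A$ for the sample. If $u_0$ has bounded spectral support, then
\[
E'=-2\re\int e^\varphi\,\overline{\partial_tu}\,A\nabla u\cdot\nabla\varphi,\qquad |E'|\le K_0^{1/2}\|\nabla\varphi\|_\infty E .
\]
The resulting Gronwall bound extends by density to all $u_0$. Take $\varphi=k\min(\dist(\cdot,\supp u_0),T)$ with $T$ large, and let $k\to\infty$. This shows that $u(t)$ is supported within distance $K_0^{1/2}|t|$ of $\supp u_0$. If $u_0\in C_c^\infty(\Omega)$, the sample solution solves the bulk equation until its support reaches $S_1$. By uniqueness the two solutions agree until then.

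Now $\theta(H)=\int\psi(t)\cos(t\sqrt H)\,dt$ for a Schwartz function $\psi$, because $t\mapsto\theta(t^2)$ is even and belongs to $C_c^\infty$. Hence, for every $N$,
\[
\|\chi_a\theta(H)\chi_b\|\le K_N\la a-b\ra^{-N},\qquad
\|\chi_a(\theta(\cL_\Omega)-\theta(\cL))\|\le K_N\la d(a)\ra^{-N}\quad(a\in\Omega).
\]

\step3 Apply the last bound to growing Dirichlet discs, with a cutoff $0\le\theta\le1$ equal to $1$ on $[0,\Lambda]$ and to $0$ on $[\Lambda+1,\infty)$. Step 1 and Fatou's lemma give the trace bound for $\cL$. For $\theta$ as in the statement, the trace bounds give $\|\chi_a\theta(H)\chi_b\|_1\lesssim1$. The lemma follows from $\|T\|_2^2\le\|T\|\,\|T\|_1$.
\end{proof}

\subsection{Counting the eigenvalues in the gap}

In this subsection $\sigma(\cL)\cap\Delta=\emptyset$. Put
\[
p(\lambda)=\frac{(\lambda-\lambda_-)(\lambda-\lambda_+)}{(\lambda+1)^2}=1+\frac{c_1}{\lambda+1}+\frac{c_2}{(\lambda+1)^2}.
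\]
Then $p(\cL)$ is bounded and nonnegative, while $p\le0$ on $\overline\Delta$.

\begin{lemma}\label{lem:key}
There are $\alpha,s>0$, independent of the sample, such that for all $u\in L^2(\Omega)$,
\[
(p(\cL_\Omega)u,u)\ge\tfrac12(p(\cL)u,u)-K\|e^{-\alpha d}Gu\|^2 .
\]
\end{lemma}

\begin{proof}
Let $w=\exp(-\alpha\min(d,\operatorname{diam}\Omega+3))$. Then $w=e^{-\alpha d}$ on $\supp Gu$. Write
\[
\cR=(\cL+1)^{-1},\quad \cR_\Omega=(\cL_\Omega+1)^{-1},\quad \fp=(p(\cL)u,u),\quad \fn=\|wu\|_{H^{-1}}\le\|wu\|.
\]
Fix $\alpha\le1$ with $K_0\alpha^2\le\frac12$. By \eqref{eq:ims} and \eqref{eq:dual}, we have the Combes--Thomas bounds
\begin{equation}\label{eq:CT}
\|w^{\pm1}\cR e\|_{H^1}\lesssim\|w^{\pm1}e\|_{H^{-1}}\quad(e\in H^{-1}),\qquad \|w\cR_\Omega u\|_\cQ\lesssim\fn .
\end{equation}
The implied constants in this proof do not depend on $s$.

\step1 Let $v=\cR_\Omega u$. In $H^{-1}$ we have
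\[
e:=(\cL+1)(\chi v-\cR u)=-(1-\eta)u+[\cL,\chi]v,
\]
where the commutator is the functional \eqref{eq:comm}. Both terms are supported in $\overline{S_2}$, and $w^{-2}(1-\eta)$ is uniformly bounded and Lipschitz. So $\|w^{-1}e\|_{H^{-1}}\lesssim\fn+\|wv\|_\cQ\lesssim\fn$. Also $\|w^{-1}(1-\chi)v\|\lesssim\|wv\|\lesssim\fn$. By \eqref{eq:CT}, it follows that $\|w^{-1}(\cR_\Omega-\cR)u\|\lesssim\fn$. Since $\|\cR_\Omega u\|^2-\|\cR u\|^2=\re((\cR_\Omega-\cR)u,(\cR_\Omega+\cR)u)$, we obtain
\begin{equation}\label{eq:pdiff}
|(p(\cL_\Omega)u,u)-\fp|\lesssim\fn\,\|wu\| .
\end{equation}

\step2 The identity $u=p(\cL)u-c_1\cR u-c_2\cR^2u$ and \eqref{eq:CT} give $\|wu\|\lesssim\fp^{1/2}+\fn$. On each small square, $w$ is constant up to a factor $1+O(s)$. So \eqref{eq:dual} gives $\fn\lesssim s\|wu\|+\|wGu\|$. For small $s$ these two bounds imply
\[
\|wu\|\lesssim\fp^{1/2}+\|wGu\|,\qquad \fn\lesssim s\,\fp^{1/2}+\|wGu\| .
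\]
Insert them in \eqref{eq:pdiff}, decrease $s$ if necessary, and apply Young's inequality.
\end{proof}

\begin{proposition}\label{prop:count}
\begin{itemize}
\item[(i)] For $0<\delta\le\frac12$ we have $N_\Omega([\lambda_-+\delta,\lambda_+-\delta])\lesssim|S_{K\log(1/\delta)}|$.
\item[(ii)] If $A$ is periodic and $Z$ is finite, then $N_\Omega(\overline\Delta)\lesssim|S_1|$.
\end{itemize}
\end{proposition}

\begin{proof}
For $\ell\ge1$, let $\mathcal Y_\ell$ be the space of $u\in L^2(\Omega)$ such that $Gu=0$ on every cell that meets $S_\ell$. Its codimension is at most $K|S_\ell|$. It suffices to show that $\mathcal Y_\ell$ meets the relevant spectral subspace of $\cL_\Omega$ only in $0$.

\step1 On $\mathcal Y_\ell$, Lemma \ref{lem:key} gives $(p(\cL_\Omega)u,u)\ge-Ke^{-2\alpha\ell}\|u\|^2$. On $[\lambda_-+\delta,\lambda_+-\delta]$ we have $p\le-\delta/K$. The choice $\ell=K'\log(1/\delta)$, with $K'$ large, proves (i).

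\step2 For (ii) we may assume $Z\neq\emptyset$, since otherwise (i) applies to a larger gap. The operator $p(\cL(\kappa))\geq 0$ is real-analytic in $\kappa$, and it differs from the identity by a compact operator. It is invertible for $\kappa\notin Z$. Near $\kappa'\in Z$, the product of its eigenvalues that emanate from $0$ is real-analytic and vanishes only at $\kappa'$. By the {\L}ojasiewicz inequality, there is $N$ such that $p(\cL(\kappa))\ge K^{-1}\dist(\kappa,Z)^{2N}$ for all $\kappa$.

For $j=1,2$, let $\tau_j$ be the translation $u\mapsto u(\cdot+e_j)$ by the $j$th unit vector, and let $r_j(z)=\prod_{\kappa'\in Z}(z-e^{i\kappa_j'})^N$. These polynomials have degree $n=N|Z|$ and satisfy $|r_j(e^{i\kappa_j})|\lesssim\dist(\kappa,Z)^N$. Since $G$ commutes with $\tau_j$, the Floquet transform gives
\begin{equation}\label{eq:floq}
\sum_b\rho(b)^2\lesssim(p(\cL)u,u),\qquad\text{where }\rho(b)=\sum_{j=1,2}\|\chi_b\,r_j(\tau_j)Gu\| .
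\end{equation}

\step3 Let $\tau$ be the shift on vector-valued sequences. For $|z|=1$ we have $\|v_k\|\le\|v_0\|+\sum_{|l|\le|k|}\|((\tau-z)v)_l\|$. By induction on the degree,
\[
\|v_k\|\lesssim\la k\ra^n\Big(\sum_{|l|\le n}\|v_l\|+\sum_{|l|\le|k|}\|(r_j(\tau)v)_l\|\Big).
\]
Let $u\in\mathcal Y_\ell$ with $\ell\ge2n+2$. Given $a$, choose a nearest cell $Y_{a'}$ that meets $\partial\Omega$. Then $Gu$ vanishes on the cells indexed by $a'+[-n,n]^2$. Apply the last inequality along the $2n+1$ rows of this block, and then along the column of $a$. This yields
\[
\|\chi_aGu\|\lesssim\la d(a)\ra^{2n}\sum_{|b-a|\le K\la d(a)\ra}\rho(b).
\]
The left side vanishes when $d(a)<\ell$. For a given $b$, at most $Kt^2$ points $a$ satisfy $t\le d(a)<t+1$ and $|b-a|\le K\la d(a)\ra$. The Cauchy--Schwarz inequality and \eqref{eq:floq} therefore give
\[
\|e^{-\alpha d}Gu\|^2\lesssim(p(\cL)u,u)\sum_{t\in\mathbf N,\ t\ge\ell-1}t^{4n+4}e^{-2\alpha t}.
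\]
For a large fixed $\ell$, Lemma \ref{lem:key} now shows that $(p(\cL_\Omega)u,u)\ge\frac14(p(\cL)u,u)$ on $\mathcal Y_\ell$. The right side is positive for $u\ne0$, because $Z$ has measure zero. Since $p\le0$ on $\overline\Delta$, this proves (ii).
\end{proof}

\section{Representation of bulk index using winding numbers}\label{sec:bulk}

Let $\wind_\xi(x,y,z)\in\{0,\pm1\}$ be the winding number of the triangle $xyz$ around $\xi$. For a self-adjoint operator $T$ with kernel $T(x,y)$, put
\[
\Theta_T(x,y,z)=\im\big[T(x,y)T(y,z)T(z,x)\big],\qquad c_T(\xi)=-4\pi\iiint\Theta_T\,\wind_\xi .
\]
The imaginary part of the triple product is antisymmetric in $(x,y,z)$, and the real part is symmetric. By the Cauchy--Schwarz inequality, the integral of $|T(x,y)T'(y,z)T''(z,x)|$ over $Y_a\times Y_b\times Y_c$ is at most $T_{ab}T'_{bc}T''_{ca}$.

\begin{proposition}\label{prop:bulk}
Let $\Gamma\ge1$, and let $P$ be an orthogonal projection with
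\[
P_{ab}\le\Gamma\la\dist(a,\Omega)\ra^{1/4}\la a-b\ra^{-20}.
\]
Then $\cC=\Tr(P-UPU^*)^3$ is an integer, and $c_P(\xi)=\cC$ for all $\xi$. Suppose also that $F$ is self-adjoint and of finite rank on $L^2(\Omega)$, with
\[
F_{ab}\le\Gamma\la a-b\ra^{-20},\qquad (F-P)_{ab}\le\Gamma\la d(a)\ra^{-20}\quad\text{for }a\in\Omega .
\]
Then $\big|\cT(F)-\frac{\cC}{2\pi}|\Omega|\big|\lesssim\Gamma^3|S_1|$.
\end{proposition}

\begin{proof}
\step1 Call $\rho=\max(|a-b|,|b-c|,|c-a|)$ the diameter of a triple of cells. A triple contributes to $c_T(\xi)$ only if $a,b,c$ lie within distance $\rho+3$ of $\xi$. There are at most $K\la t\ra^6$ such triples with $\rho\le t$. Each contributes at most $K\Gamma^3\la\rho\ra^{-19}$ to $c_F(\xi)$, and the same to $c_P(\xi)$ if $\xi\in\Omega$. Hence
\begin{equation}\label{eq:tail}
\text{the triples with $\rho\ge t$ contribute at most }K\Gamma^3\la t\ra^{-13}.
\end{equation}
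For $c_P$ the same bound holds locally uniformly in $\xi\in\R^2$, with a larger constant. By dominated convergence, $c_P$ is continuous.

\step2 In this step constants may depend on $\xi$, $\Omega$ and $\Gamma$. Let $U_\xi=U(\cdot-\xi)$. Let $\vartheta(x,y)\in(-\pi,\pi)$ be the signed angle from $x-\xi$ to $y-\xi$, defined almost everywhere. On $Y_a\times Y_b$ we have $|\vartheta|\lesssim\la a-b\ra/\la a\ra$. The operator $T=P-U_\xi PU_\xi^*$ has kernel $P(x,y)(1-e^{-i\vartheta(x,y)})$, so $T_{a,a+b}\lesssim\la a\ra^{-3/4}\la b\ra^{-19}$. Consequently
\[
\|T\|_3\le\sum_b\Big(\sum_aT_{a,a+b}^3\Big)^{1/3}<\infty .
\]
If the cube of a difference of two orthogonal projections is trace class, then its trace is an integer \cite{ASS2}. Thus $\Tr T^3\in\Z$.

The angles $\vartheta_1=\vartheta(x,y)$, $\vartheta_2=\vartheta(y,z)$, $\vartheta_3=\vartheta(z,x)$ add up to $2\pi\wind_\xi$. Therefore $\prod_k(1-e^{-i\vartheta_k})=2i\sum_k\sin\vartheta_k$. This factor is antisymmetric, so
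\[
\Tr T^3=-2\iiint\Theta_P\sum_k\sin\vartheta_k=c_P(\xi)+6\iiint\Theta_P\,(\vartheta_1-\sin\vartheta_1).
\]
The last integral converges absolutely, because $|\vartheta_1-\sin\vartheta_1|\lesssim\la a-b\ra^3\la a\ra^{-3}$. It vanishes, because $P^2=P$ gives $\int\Theta_P(x,y,z)\,dz=\im|P(x,y)|^2=0$. So $c_P(\xi)=\Tr T^3$. A continuous integer-valued function is constant, and $c_P(0)=\cC$.

\step3 The determinant $(y-z)\wedge(z-x)$ is twice the signed area of $xyz$, that is, $2\int\wind_\xi\,d\xi$. Writing $\cT(F)$ in terms of kernels gives
\[
\cT(F)=i\iiint F(x,y)F(y,z)F(z,x)\,(y-z)\wedge(z-x)=\frac1{2\pi}\int_{\R^2}c_F(\xi)\,d\xi .
\]
By \eqref{eq:collar}, it remains to prove that $|c_F(\xi)-\cC\one_\Omega(\xi)|\lesssim\Gamma^3\la d(\xi)\ra^{-13}$. For $d(\xi)\le12$ this follows from \eqref{eq:tail} with $t=0$. For $d(\xi)>12$, \eqref{eq:tail} disposes of the triples with $\rho\ge d(\xi)/4$. The other contributing triples lie within distance $d(\xi)/2$ of $\xi$. If $\xi\notin\Omega$, they contribute nothing to $c_F(\xi)$. If $\xi\in\Omega$, each contributes at most $K\Gamma^3\la d(\xi)\ra^{-20}$ to $c_F(\xi)-c_P(\xi)$, and there are at most $K\la d(\xi)\ra^6$ of them.
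\end{proof}

\section{Representation of edge index using sum rules}\label{sec:edge}

We allow a small perturbation of $\cL_\Omega$ and a set of discarded modes. Both are needed only for the mobility gap, and the reader may first take $V=0$ and $\cB=\emptyset$.

Let $\Omega\subset\{|x|<R\}$ with $R\ge1$. Let $h=\cL_\Omega+V\ge0$, where $V$ is self-adjoint and $R^2\|V\|\le1$. In this section $(\lambda_n,u_n)$ is an orthonormal eigenbasis of $h$, and $\fh$ is the form of $h$. The functional $m$ is still defined by $\fa_\Omega$. Let $\cB$ be a set of indices with $\lambda_n\le\Lambda$, and let $\Pi$ project onto the span of the corresponding $u_n$. For a closed interval $J$ with $J_0\subset J\subset\overline\Delta$, put
\[
F=f(h)(1-\Pi),\qquad \cE=\{n\notin\cB:\lambda_n\in J\},\qquad \beta^2=\|[x_1,\Pi]\|^2+\|[x_2,\Pi]\|^2 .
\]

\begin{proposition}\label{prop:edge}
For every interval $I\subset J$,
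\[
\Big|\sum_{n\notin\cB,\ \lambda_n\in I}m(u_n)-2|I|\,\cT(F)\Big|\lesssim(1+\beta^2)\,|\cE| .
\]
\end{proposition}

\begin{proof}
Set
\[
b_{nk}=2\im\big[(x_1u_n,u_k)\overline{(x_2u_n,u_k)}\big],\qquad q_{nk}=|(x_1u_n,u_k)|^2+|(x_2u_n,u_k)|^2 .
\]
Then $b$ is antisymmetric, $q$ is symmetric, and $|b_{nk}|\le q_{nk}$. Since $x_ju_n\in\cQ$, we have $\sum_k(1+\lambda_k)q_{nk}<\infty$ for each $n$. In every double sum below, one of the two indices is confined to a finite set. So all rearrangements are justified.

\step1 We first record the sum rules. For $\lambda_n\le\Lambda$,
\begin{gather}
\sum_kb_{nk}=0,\qquad \sum_k\lambda_kb_{nk}=m(u_n)+O(1),\label{eq:S1}\\
\sum_k(\lambda_k-\lambda_n)q_{nk}=O(1),\qquad \sum_k\frac{(\lambda_k-\lambda_n)^2}{1+\lambda_k}\,q_{nk}=O(1).\label{eq:S2}
\end{gather}
Indeed, the sums in \eqref{eq:S1} equal $2\im(x_1u_n,x_2u_n)=0$ and $2\im\fh(x_1u_n,x_2u_n)$. The first sum in \eqref{eq:S2} is the $f$-sum. It equals $\sum_j[\fh(x_ju_n,x_ju_n)-\re\fh(u_n,x_j^2u_n)]$, which is $O(1)$ by \eqref{eq:ims}. The last sum adds the squared norms, dual to $(\fh+1)^{1/2}$, of the two functionals $v\mapsto\fh(x_ju_n,v)-\fh(u_n,x_jv)$. These norms are $O(1)$ by \eqref{eq:comm}, since $\|u_n\|_\cQ\lesssim1$. In each case $V$ contributes at most $KR^2\|V\|$.

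Let $f_n$ be the eigenvalue of $F$ on $u_n$. Thus $f_n=f(\lambda_n)$ for $n\notin\cB$ and $f_n=0$ for $n\in\cB$. Let $\mathcal P$ be the set of pairs $(n,k)$ with neither index in $\cB$ and at least one index in $\cE$. Since $f$ is bounded and Lipschitz, the second estimate in \eqref{eq:S2} gives
\begin{equation}\label{eq:reg}
\sum_{\mathcal P}\big(|f_n-f_k|^2+|f_n-f_k||\lambda_n-\lambda_k|\big)q_{nk}\lesssim|\cE| .
\end{equation}
For $n\in\cE$ we have $\Pi x_ju_n=[\Pi,x_j]u_n$. Hence
\begin{equation}\label{eq:EB}
\sum_{n\in\cE,\ k\in\cB}q_{nk}\le\beta^2|\cE| .
\end{equation}

\step2 We now localize the $f$-sum rule. Let $\gamma$ be the indicator function of $(-\infty,\mu)$ or of $(-\infty,\mu]$, where $\mu\in J$. We claim that
\begin{equation}\label{eq:straddle}
\sum_{\mathcal P}\big(\gamma(\lambda_n)-\gamma(\lambda_k)\big)(\lambda_k-\lambda_n)\,q_{nk}\lesssim(1+\beta^2)|\cE| .
\end{equation}
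Every term on the left is nonnegative. Put $\sigma_n=\gamma(\lambda_n)-f_n$ for $n\notin\cB$, and $\sigma_n=0$ for $n\in\cB$. This bounded sequence vanishes outside $\cE$. Multiply the first estimate in \eqref{eq:S2} by $\sigma_n$, sum over $n$, and symmetrize:
\[
\sum_{n,k}(\sigma_n-\sigma_k)(\lambda_k-\lambda_n)q_{nk}=O(|\cE|).
\]
The pairs outside $\mathcal P$ are controlled by \eqref{eq:EB}. On $\mathcal P$, the part involving $f$ is controlled by \eqref{eq:reg}. What remains is the left side of \eqref{eq:straddle}, so the claim follows.

\step3 For $n\notin\cB$, put $w_n=\one_I(\lambda_n)$ and $W_n=-|I\cap(\lambda_n,\infty)|$. For $n\in\cB$, put $w_n=W_n=0$. By \eqref{eq:S1} and the antisymmetry of $b$,
\begin{align*}
\sum_nw_nm(u_n)&=\sum_{n,k}\big[w_n(\lambda_k-\lambda_n)+2W_n\big]b_{nk}+O(|\cE|)\\
&=\frac12\sum_{n,k}\big[(w_n+w_k)(\lambda_k-\lambda_n)+2(W_n-W_k)\big]b_{nk}+O(|\cE|).
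\end{align*}
Computing the trace in the basis $u_n$ gives
\[
\cT(F)=-\sum_{n,k}f_n(f_n-f_k)^2b_{nk}=-\frac12\sum_{n,k}(f_n-f_k)^3b_{nk}.
\]
It therefore suffices to bound $\sum_{n,k}|D_{nk}|q_{nk}$, where
\[
D_{nk}=(w_n+w_k)(\lambda_k-\lambda_n)+2(W_n-W_k)+2|I|(f_n-f_k)^3 .
\]
If $n\notin\cE$, then $w_n=0$, $f_n\in\{0,1\}$ and $W_n=-|I|f_n$. So $D_{nk}=0$ when neither index is in $\cE$. If one index is in $\cE$ and the other is in $\cB$, then $|D_{nk}|\lesssim1$, and \eqref{eq:EB} applies.

It remains to treat $\mathcal P$. Write $\one_I=\gamma_2-\gamma_1$, with $\gamma_1,\gamma_2$ as in Step 2. Introduce twice the error of the trapezoid rule,
\[
t_\gamma(\lambda,\lambda')=\big(\gamma(\lambda)+\gamma(\lambda')\big)(\lambda'-\lambda)-2\int_\lambda^{\lambda'}\gamma .
\]
It vanishes if $\gamma(\lambda)=\gamma(\lambda')$. Otherwise $\mu$ lies between $\lambda$ and $\lambda'$, and $|t_\gamma|=|\lambda+\lambda'-2\mu|\le|\lambda'-\lambda|$. In both cases $|t_\gamma|\le(\gamma(\lambda)-\gamma(\lambda'))(\lambda'-\lambda)$. On $\mathcal P$ we have
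\[
D_{nk}=t_{\gamma_2}(\lambda_n,\lambda_k)-t_{\gamma_1}(\lambda_n,\lambda_k)+2|I|(f_n-f_k)^3 .
\]
The first two terms are controlled by \eqref{eq:straddle}, and the third by \eqref{eq:reg}.
\end{proof}

\section{Proof of Theorems \ref{thm:gap} and \ref{thm:per}}

Since $\Delta$ is a gap, $P=f(\cL)$. By Lemma \ref{lem:kernel}, Proposition \ref{prop:bulk} applies to $F=f(\cL_\Omega)$ with $\Gamma\lesssim1$. Combine it with Proposition \ref{prop:edge}, for $V=0$ and $\cB=\emptyset$. We obtain
\begin{equation}\label{eq:master}
|\Rem_\Omega(I)|\lesssim|S_1|+N_\Omega(J)
\end{equation}
whenever $J$ is a closed interval with $I\cup J_0\subset J\subset\overline\Delta$.

For Theorem \ref{thm:gap}, take $J=[\lambda_-+\delta',\lambda_+-\delta']$ with $\delta'=\min(\delta,|\Delta|/3)$, and use Proposition \ref{prop:count}(i). For Theorem \ref{thm:per}, take $J=\overline\Delta$ and use Proposition \ref{prop:count}(ii).

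It remains to see that $Z$ is finite when $A\in C^3$. We use the following result of Filonov and Kachkovskiy \cite[Theorem 2.1]{FK}. Consider a periodic operator $(-i\nabla-\mathbf a)^*A_0(-i\nabla-\mathbf a)+V_0$ on $\R^2$ with real coefficients. Assume that $A_0\in C^2$ is symmetric and positive definite, that $V_0\in L^\infty$, and that $\mathbf a\in C^1$ has zero divergence and zero mean. Then each band function attains its global maximum and minimum at only finitely many quasi-momenta.

Our $\cL$ has this form, with
\[
A_0=\re A,\qquad \mathbf a=\tfrac12A_0^{-1}\big(\partial_2\im A_{12},\,-\partial_1\im A_{12}\big)\in C^2,\qquad V_0=-A_0\mathbf a\cdot\mathbf a .
\]
A periodic gauge transformation and a shift of $\kappa$ remove the divergence and the mean of $\mathbf a$, and keep it in $C^1$. Only finitely many band functions take the values $\lambda_\pm$. Each takes them as global extrema, because $\Delta$ is a gap. So $Z$ is finite. \qed

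\subsection{Proof of Corollary \ref{cor:L}}

Choose $\mu\in\Delta$ to the left of $\supp g'$. Then
\begin{equation}\label{eq:layer}
EI_\Omega(g)=-\int_\mu^\infty g''(t)M_\Omega((\mu,t])\,dt,\qquad -\int_\mu^\infty g''(t)(t-\mu)\,dt=-1 .
\end{equation}
So \eqref{eq:smooth} follows from Theorem \ref{thm:gap}. On the dilates of a Lipschitz domain we have $|S_1|\asymp L$ and $|\Omega_L|\asymp L^2$, which gives \eqref{eq:rates}. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

By Proposition \ref{prop:count}, $N_\Omega(J)\lesssim|S_1|$, with a constant depending on $J$. So $J$ contains an interval $I$ of length at least $c/|S_1|$ with no eigenvalue. For this interval $M_\Omega(I)=0$, and (i) follows.

The function $t\mapsto\Rem_{\Omega_L}((\mu,t])$ is piecewise affine on $J$. It has $O(L)$ pieces, each of slope $-\cC|\Omega_L|/\pi$. The set where its modulus is at most $\varepsilon L$ therefore has measure $O(\varepsilon)$, uniformly in $L$. A point $t$ at which (ii) fails belongs to these sets for all large integers $L$. By Fatou's lemma such points form a set of measure $O(\varepsilon)$, and $\varepsilon$ is arbitrary.

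For (iii), start from a Dirichlet disc of radius $L\in\mathbf N$. Add $L$ separate discs of a fixed radius, so small that they have no Dirichlet eigenvalue below $\Lambda$. The edge index does not change, and the area grows by a fixed multiple of $L$. Both samples have $|S_1|\asymp L$. So the left side of \eqref{eq:smooth} is at least $cL$ for one of them. \qed

\section{Proof of Theorem \ref{thm:mob}}

We may enlarge $J$ to a compact interval containing $J_0$, and we may assume that $R$ is large. We write $\Gamma$ for any quantity bounded by $K\log^KR$. We write $O(R^{-\infty})$ for a quantity bounded by $K_NR^{-N}$ for every $N$.

\step1 We collect some consequences of localization. Hypothesis \ref{hyp} and $\|\phi_j\|=1$ give
\begin{equation}\label{eq:poly}
\|\chi_a\phi_j\|\lesssim\log^K(3+|y_j|)\,\la a-y_j\ra^{-30}.
\end{equation}
Half of the mass of $\phi_j$ thus lies within distance $K\log^K(3+|y_j|)$ of $y_j$. By the trace bound in Lemma \ref{lem:kernel}, a cell $Y_c$ contains at most $K\log^K(3+|c|)$ centres. In particular $\Omega$ contains at most $\Gamma R^2$ centres, which gives the bound on the excluded set.

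Put $\ell=(\log R)^{(\nu+1)/\zeta}$ and $\cD=\{j:\ y_j\in\Omega,\ d(y_j)\ge\ell\}$. For a set $\mathcal J$ of indices and a bounded function $\theta$, write
\[
\Phi^{\mathcal J}=\sum_{j\in\mathcal J}\theta(E_j)(\cdot,\phi_j)\phi_j .
\]
Its blocks satisfy $\Phi^{\mathcal J}_{ab}\lesssim\sum_{j\in\mathcal J}\|\chi_a\phi_j\|\|\chi_b\phi_j\|$. If $a\in\Omega$ and $j\notin\cD$, then $|a-y_j|\ge d(a)-\ell$. Summing \eqref{eq:poly} over the centres gives
\begin{equation}\label{eq:Phi}
\Phi^{\mathcal J}_{ab}\lesssim\frac{\log^K(3+|a|)}{\la a-b\ra^{20}}\quad\text{for every }\mathcal J,\qquad
\Phi^{\cD^c}_{ab}\le\Gamma\la d(a)\ra^{-20}\quad\text{for }a\in\Omega .
\end{equation}

By \eqref{eq:ims}, $\nabla\phi_j$ decays in the same way as $\phi_j$. The number $\fa(\phi_j,\varphi\phi_j)=E_j\int\varphi|\phi_j|^2$ is real for every real affine $\varphi$. So $m(\phi_j)$ does not change when the origin is moved to $y_j$. By \eqref{eq:ims} again, $|m(\phi_j)|\lesssim1+\||x-y_j|\phi_j\|^2\le\Gamma$ for $y_j\in\Omega$. Hence
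\begin{equation}\label{eq:shallow}
\sum_{y_j\in\Omega,\ j\notin\cD}|m(\phi_j)|\le\Gamma|S_1| .
\end{equation}

\step2 We decouple the modes with $j\in\cD$ from the rest of the sample. For these $j$, the $H^1$ norm of $(1-\chi)\phi_j$ is $O(R^{-\infty})$, even with polynomial weights. By \eqref{eq:comm}, the norm of $(\cL_\Omega-E_j)\chi\phi_j$ in the dual of $\cQ$ is also $O(R^{-\infty})$.

Split $[0,\Lambda]$ into three intervals: $I$, the part to its left, and the part to its right. Let $I_j$ be the one that contains $E_j$, and put $\psi_j=\one_{I_j}(\cL_\Omega)\chi\phi_j$. The assumption on the endpoints gives $(1+\lambda)/|\lambda-E_j|\lesssim R^{10}$ for $\lambda\in[0,\infty)\setminus I_j$. The spectral theorem then yields
\begin{equation}\label{eq:quasi}
\|\psi_j-\chi\phi_j\|_\cQ+\|(\cL_\Omega-E_j)\psi_j\|=O(R^{-\infty}).
\end{equation}
The Gram matrix of the $\psi_j$ has size at most $\Gamma R^2$ and equals $1+O(R^{-\infty})$. It is block diagonal with respect to the three intervals. Applying its inverse square root gives orthonormal functions $v_j\in\operatorname{Ran}\one_{I_j}(\cL_\Omega)$, which still satisfy \eqref{eq:quasi}. Let $\Pi$ project onto their span, and define
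\[
h=\sum_{j\in\cD}E_j(\cdot,v_j)v_j+(1-\Pi)\cL_\Omega(1-\Pi)\ge0 .
\]
By \eqref{eq:quasi}, the operator $V=h-\cL_\Omega$ satisfies $\|V\|_2=O(R^{-\infty})$.

The operator $h$ agrees with $\cL_\Omega$ on the spectral subspace above $\Lambda$. It preserves the spectral subspace of $\cL_\Omega$ for each of the three intervals. Its eigenvalues on that subspace lie in the same interval, because an interval is convex. Therefore $\one_I(h)=\one_I(\cL_\Omega)$.

Choose an eigenbasis $(\lambda_n,u_n)$ of $h$ that contains the $v_j$, and let $\cB$ be the set of their indices. We have $m(v_j)=m(\phi_j)+O(R^{-\infty})$. Using \eqref{eq:shallow}, we obtain
\begin{equation}\label{eq:split}
M_\Omega(I)=\sum_{n\notin\cB,\ \lambda_n\in I}m(u_n)+\sum_{y_j\in\Omega,\ E_j\in I}m(\phi_j)+O(\Gamma|S_1|).
\end{equation}

\step3 We estimate the quantities in Proposition \ref{prop:edge}. With $\theta=1$ we have $\|\Pi-\Phi^\cD\|_2=O(R^{-\infty})$. Since $\Pi$ lives in $\{|x|<R\}$, \eqref{eq:Phi} gives $\Pi_{ab}\le\Gamma\la a-b\ra^{-20}$. By Schur's test, $\beta\le\Gamma$.

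Now let $\theta$ be smooth and vanish on $[\Lambda,\infty)$. Put
\[
T=\theta(h)(1-\Pi),\qquad T^\infty=\theta(\cL)\big(1-\one_\Delta(\cL)\big)=\theta(\cL)-\Phi^\cD-\Phi^{\cD^c}.
\]
Expanding in the eigenbases of $h$ and $\cL_\Omega$ shows that $\|\theta(h)-\theta(\cL_\Omega)\|_2\lesssim\|V\|_2$. Hence $T=\theta(\cL_\Omega)-\Phi^\cD+O(R^{-\infty})$ in Hilbert--Schmidt norm. Lemma \ref{lem:kernel} and \eqref{eq:Phi} give
\begin{gather*}
T_{ab}\le\Gamma\la a-b\ra^{-20},\qquad T^\infty_{ab}\le\Gamma\la\dist(a,\Omega)\ra^{1/4}\la a-b\ra^{-20},\\
(T-T^\infty)_{ab}\le\Gamma\la d(a)\ra^{-20}\quad\text{for }a\in\Omega .
\end{gather*}

We use these bounds twice. For $\theta=f$ we have $T=F$ and $T^\infty=P$. So Proposition \ref{prop:bulk} gives $\cT(F)=\frac{\cC}{2\pi}|\Omega|+O(\Gamma|S_1|)$. For $\theta\in C_c^\infty(\Delta)$ with $\theta=1$ on $J$, we have $T^\infty=0$. A cell that meets $\Omega$ has $a\in\Omega$ or $d(a)\le1$. So, by \eqref{eq:collar},
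\[
|\cE|\le\|T\|_2^2\le\Gamma\sum_{a,b}\la a-b\ra^{-20}\la d(a)\ra^{-20}\le\Gamma|S_1| .
\]
Proposition \ref{prop:edge} and \eqref{eq:split} now prove \eqref{eq:mob}.

\step4 For \eqref{eq:mobsmooth}, take $J$ to contain a neighbourhood of $\supp g'$. In \eqref{eq:layer}, choose a point $\mu\in J$ that is not excluded. The same formula holds for the sum over the $\phi_j$. Apply \eqref{eq:mob} to $I=(\mu,t]$ for every $t$ that is not excluded. For excluded $t$, the left side of \eqref{eq:mob} is at most $KR^4$. Indeed, $\cL_\Omega$ has $O(R^2)$ eigenvalues below $\Lambda$ by Lemma \ref{lem:kernel}, and each of the corresponding modes has angular momentum $O(R^2)$. The excluded $t$ have measure at most $KR^{-7}$, so they contribute $O(R^{-3})$. \qed

\end{document}
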